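\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\HH{\mathbb H}
\def\M{\mathcal M}
\def\d{\mathrm d}
\def\reg{\mathrm{Reg}}
\def\teich{\mathrm{Teich}}
\def\SO{\mathrm{SO}}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theoext}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\title{Cauchy-compact flat spacetimes with particles of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Cauchy-compact flat $(2+1)$-spacetimes with massive particles which have negative conical Euler characteristic and infinite lifetime. All cone angles in $(0,2\pi)$ are allowed and no convexity is assumed. Each such spacetime comes, in a unique way, from a spacetime with a uniformly convex Cauchy-surface, by splitting particles into clusters at relative rest. We deduce that the tangent bundle of Teichm\"uller space is an open and dense subset of the full moduli space, which is therefore connected. We also prove that positive conical Euler characteristic forces a finite lifetime.
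\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $C_\theta$ be the Euclidean cone of angle $\theta$, and let $\E^{1,2}_\theta$ be the Lorentzian product $\R\times C_\theta$. For $\theta=2\pi$ this is Minkowski space $\E^{1,2}$. For $0<\theta<2\pi$ the axis is the world line of a particle of mass $2\pi-\theta$. We study the closed universes built from these models. A first example is the suspension $-\d T^2+T^2h$ of a closed hyperbolic surface $(Y,h)$ with cone points. Its particles drift apart at constant speeds. For a second example, cut out a tube about one of these particles in the far future, and glue in the product of a half-line with a Euclidean disc having several cone points. The new particles stay side by side forever.

Two particles deflect each other by an angle which does not decrease with their distance. One might therefore expect other behaviours, such as bound orbits, endless braiding, or the collapse of one part of space while the rest expands. We prove that, under the Gauss--Bonnet condition of the first example, none of these persists in a universe which lasts forever.

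Without particles, Mess \cite{Mes} identified the moduli space with the tangent bundle of Teichm\"uller space. Brunswic \cite{Br1,Br2} did the same for extreme BTZ lines, the limiting case $\theta=0$. Both proofs realise a universal cover as a convex domain of $\E^{1,2}$. With massive particles the developing map is not injective, and the holonomy is usually not discrete. Numerical work led 't~Hooft \cite{tH} to conjectures on the occurrence of a big bang or a big crunch; see also \cite{KL}. Benedetti and Guadagnini \cite{BG} built families of examples, asked whether the moduli space is connected, and guessed that it need not be.

The closest result to ours is due to Bonsante and Seppi \cite{BoS}. They parametrised, by the tangent bundle of Teichm\"uller space, the spacetimes which contain a uniformly convex Cauchy-surface. They showed by a surgery that some spacetimes contain none. They left open how restrictive the hypothesis is, and conjectured that it always holds for angles less than $\pi$. Chen and Tamburelli \cite{CT} studied constant mean curvature foliations in that range of angles. Here we determine how restrictive the hypothesis is for all angles. The main difficulty comes from light particles, of angle greater than $\pi$, which can form clusters.

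Several ideas are borrowed. The concave Busemann function is that of Cheeger and Gromoll \cite{CG}; for Lorentzian comparison arguments of this kind see Harris \cite{Har}, Galloway and Ling \cite{GL} and Minguzzi \cite{Min}. Rescaling an expanding spacetime to a Lorentzian cone is a theme of Anderson's work \cite{And}. Lemma \ref{energy} goes back to Carroll, Farhi, Guth and Olum \cite{CFGO}. The central step here is to compute the area of the surface at infinity in two ways. Surfaces of bounded mean curvature give a lower bound, and convex surfaces give an upper bound. The bounds agree, and this leaves no energy for motion inside a cluster.

\subsection{Terminology and dependencies}

A \emph{spacetime} is a connected, oriented and time-oriented manifold $M$, locally modelled on the spaces $\E^{1,2}_\theta$ with $0<\theta\le2\pi$, which is globally hyperbolic, Cauchy-compact and Cauchy-maximal. We refer to \cite{BBS,Br2} for causality in this setting, and for the existence and uniqueness of Cauchy-maximal extensions. The singular lines are the \emph{particles}, and $\reg(M)$ is their complement. Near a particle, $t$ is the vertical coordinate and $r$ is the distance to the axis.

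Let $S$ be a Cauchy-surface, of genus $g$. Let $\theta_1,\dots,\theta_s$ be the cone angles and $m_i=2\pi-\theta_i$ the masses. We put
\[\mu=\sum_{i=1}^s m_i-2\pi\chi(S),\]
so that $-\mu/2\pi$ is the conical Euler characteristic.

We say that $M$ \emph{lives forever} if the future timelike curves issuing from a Cauchy-surface have unbounded lengths. It has \emph{finite lifetime} if the lengths of all its timelike curves are bounded. Up to time reversal, one of the two holds. It is \emph{uniformly convex} if it has a spacelike Cauchy-surface, orthogonal to the particles and smooth elsewhere, whose principal curvatures lie between two positive constants. Our shape operator is $A=\nabla\nu$, where $\nu$ is the future unit normal, and $H=\operatorname{tr}A$.

The analytic results we quote concern smooth spacetimes only. They are stated where they are used.

\subsection{Results}

The two main results are the following. A \emph{static splitting} is the operation of the second example above; see Definition \ref{split}.

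\setcounter{theo}{2}
\begin{theo}
A spacetime with $\mu>0$ lives forever if and only if it is a static splitting of a uniformly convex spacetime. The latter spacetime and the splitting are unique.
\end{theo}

\setcounter{theo}{4}
\begin{theo}
Fix $g$ and angles $\theta_i\in(0,2\pi)$ with $\mu>0$. In the moduli space of all marked spacetimes, up to time reversal, the uniformly convex ones form an open and dense subset, parametrised by $T\teich_{g,s}$. The moduli space is connected. It equals this subset if and only if $\theta_i+\theta_j\le2\pi$ for all $i\ne j$.
\end{theo}

The last assertion contains the conjecture of Bonsante and Seppi. Connectedness answers the question of Benedetti and Guadagnini for these types. Three further results are proved on the way.

\setcounter{theo}{0}
\begin{theo}
In a spacetime which lives forever, every future causal geodesic of $\reg(M)$ is complete unless it hits a particle, and the particles are future complete.
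\end{theo}

\begin{theo}
Every spacetime with $\mu<0$ has finite lifetime.
\end{theo}

\setcounter{theo}{3}
\begin{theo}
Every spacetime with $\mu\ge0$ and finite lifetime has a collision.
\end{theo}
\setcounter{theo}{0}

Collisions are defined in Section \ref{seccoll}. We do not classify the spacetimes of finite lifetime or those with $\mu=0$, and we do not treat BTZ lines together with massive particles.

\section{Flat spacetimes with particles and Moduli spaces}

\subsection{Time functions and maximality}

Write the metric of $C_\theta$ as $\d r^2+\bar\theta^2r^2\d\phi^2$ on the plane $\{x=re^{i\phi}\}$, where $\bar\theta=\theta/2\pi$. This gives $M$ a smooth structure. Assign to the points of a particle the cone $\{\bar\theta|\d x|\le\d t\}$. With the light cones of $\reg(M)$, we get a closed cone field whose causal curves are those of $M$. By \cite{BeS} there is a smooth Cauchy time function $\mathfrak t$ whose differential is positive on these cones. A \emph{slab} is a set $\mathfrak t^{-1}([a,b])$.

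Flatten a level of $\mathfrak t$ near the particles by a logarithmic cut-off. This gives a smooth spacelike Cauchy-surface $\Sigma_0$, horizontal near the particles, which we fix. We also fix a Riemannian norm $|\cdot|$ on $\reg(M)$, equal near each particle to that of the Riemannian product $\R\times C_\theta$.

Let $\tau(x,y)$ be the time separation, equal to $0$ unless $x\ll y$. By the usual limit curve arguments, it is finite, continuous and realised by maximising curves. Shortest paths of $C_\theta$ do not cross the apex. Hence a timelike maximiser is either part of a particle, or a geodesic of $\reg(M)$ except perhaps at its ends. The notation $\tau(\Sigma,y)$ stands for $\sup_{x\in\Sigma}\tau(x,y)$.

Maximality is used through the following standard property.

\begin{lem}\label{local}
Let $\Sigma$ be a spacelike Cauchy-surface of $M$. Let $U$ be open in $\Sigma$, or in the universal cover of a domain of $\Sigma\cap\reg(M)$. Let $D$ be a globally hyperbolic flat development of $U$, possibly with particles. Then $U\to\Sigma$ extends to a local isometry $D\to M$. Causal curves running from the image of a point of $D$ to $\Sigma$ lift to $D$. If $U\to\Sigma$ is injective, then $D$ is embedded and causally convex.
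\end{lem}

\begin{proof}
Suppose $U\subset\Sigma$. For $U'\Subset U$, glue the domain of dependence of $U'$ in $D$ to a thin neighbourhood of $\Sigma$ in $M$. In the result, it lies in the domain of dependence of $\Sigma$, which embeds in $M$ by maximality. Now let $U'$ exhaust $U$.

If $U$ lies in the universal cover of $U_0$, then $D$ embeds in the maximal development of that cover \cite{CBG}. The quotient of this development by the deck group is a development of $U_0$, and the first case applies.

Curves lift because the causal region between a point of $D$ and $U$ is compact. The last assertion follows from uniqueness of lifts.
\end{proof}

\subsection{Uniformly convex spacetimes}

\begin{defi}[Moduli space]
Fix $S$, $s$ points of $S$, and angles $\theta_1,\dots,\theta_s$. A marking of $M$ is an isotopy class of identifications with $S\times\R$ under which the particles are the vertical lines over these points, with these angles. The space $\M_{g,\theta}$ consists of the marked spacetimes, up to marked isometry and time reversal.

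A spacetime $M'$ is close to $M$ when a slab of $M$ embeds in $M'$, compatibly with the markings, by a map which is isometric near the particles and pulls the metric back to a $C^\infty$-close one.
\end{defi}

Let $\teich_{g,s}$ be the Teichm\"uller space of the punctured surface.

\begin{theoext}[\cite{BoS}]\label{BS}
If $\mu>0$, the marked uniformly convex spacetimes with given angles in $(0,2\pi)$ are parametrised by $T\teich_{g,s}$.
\end{theoext}

The base point is the third fundamental form $h$ of a uniformly convex Cauchy-surface, a hyperbolic cone metric. The tangent vector is given by the $h$-Codazzi tensor $A^{-1}$.

\begin{lem}\label{normal}
Let $\Sigma$ be a Cauchy-surface which is either uniformly convex, or smooth, convex and horizontal near the particles. Then its future is $\Sigma\times[0,\infty)$ with the metric $-\d a^2+\langle(1+aA)\cdot,(1+aA)\cdot\rangle$. In particular $M$ lives forever.

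In the uniformly convex case, the end of each particle lies in an embedded region $\{t>t_0+Cr\}$ of its model, and the time reversal of $M$ does not live forever.
\end{lem}

\begin{proof}
The displayed metric is flat by the Gauss--Codazzi equations. Near a particle, $\Sigma$ is the graph of a convex function with zero gradient at the apex. Its normals do not point towards the axis, so the normal exponential map is a chart with values in $\E^{1,2}_\theta$ along the whole particle. The levels of $a$ are compact Cauchy-surfaces, so the product embeds in $M$. It fills the future of $\Sigma$, because maximisers from $\Sigma$ are normal to it.

If $A\ge c>0$, the normals along a small circle about a particle leave the axis at a definite speed. This gives the region. Moreover, past normal geodesics from regular points stop maximising by time $1/c$.
\end{proof}

\subsection{Static splittings}

A \emph{cone plane} of angle $\theta\in(0,2\pi)$ is a Euclidean cone surface $\Pi$ obtained from $C_\theta$ by replacing a disc $\{r<R\}$ with a Euclidean disc having finitely many cone points, of angles less than $2\pi$. We call this disc the \emph{core}. By Gauss--Bonnet its total mass is $2\pi-\theta$. The trivial case $\Pi=C_\theta$ is allowed.

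A uniformly convex spacetime has smooth convex Cauchy-surfaces which contain horizontal discs of any given radius about the particles. To get one, push a uniformly convex surface far along its normals. Then, near each particle, replace its height by a smoothed maximum of the height and a constant.

\begin{defi}[Static splitting]\label{split}
Let $N$ be uniformly convex, and choose for each particle a cone plane of the same angle. Take a convex Cauchy-surface as above, and insert the cores in its horizontal discs. The maximal development $M$ of the resulting surface is a static splitting of $N$.
\end{defi}

\begin{prop}\label{unique}
A static splitting $M$ lives forever and does not depend on the chosen surface. It determines $N$ and the cone planes.
\end{prop}

\begin{proof}
By Lemma \ref{normal}, the future of the surface in $M$ is its future in $N$, with the tubes $\{r<R\}$ replaced by products of a half-line with the cores. A spacetime is determined by the future of any Cauchy-surface. This gives the first sentence.

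The end of each particle $\ell$ of $M$ lies in an embedded region of $\R\times\Pi$, whose horizontal sections exhaust $\Pi$ as $t\to\infty$. Suppose that $M$ has two presentations. The two regions about $\ell$ agree near $\ell$, up to an isometry of the model. Continuation along horizontal paths at large $t$ then identifies the two cone planes. The end of a cone plane determines its cone. So filling the tubes back in gives the same far future for both presentations, hence the same $N$.
\end{proof}

\section{Time separation and a concave time function}

\subsection{Comparison and completeness}

\begin{lem}\label{comp}
The following statements hold, as do their time reversals.
\begin{enumerate}[(a)]
\item Let $q\in M$, let $\sigma$ be a geodesic of $\reg(M)$, and put $k=\langle\sigma',\sigma'\rangle$ and $F=\tau(\sigma(\cdot),q)^2$. In the support sense, $F''\ge-2k$ where $F>0$, and $F''\ge-2\max(k,0)$ everywhere. If $w$ is the initial unit velocity of a timelike maximiser from $\sigma(a)$ to $q$, then $2\sqrt F\langle w,\sigma'\rangle$ lies between the one-sided derivatives of $F$ at $a$.
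\item Let $c,c'$ be unit future timelike geodesics of lengths $a,b$, issuing from a regular point with hyperbolic angle $\alpha$. If $c'$ is maximising and $ae^\alpha<b$, then
\[\tau(c(a),c'(b))^2\ge a^2+b^2-2ab\cosh\alpha>0.\]
\end{enumerate}
\end{lem}

\begin{proof}
Develop a maximiser from $x=\sigma(a)$ to $q$, and let $\hat q$ be its end. For $x'$ near $x$, the segment from $x'$ to $\hat q$ is the development of a timelike geodesic to $q$. This remains true when $q$ is singular. So $\tau(x',q)^2\ge-\langle\hat q-x',\hat q-x'\rangle$, with equality at $x$. Where $F=0$, use the support function $0$. This proves (a). For (b), integrate $F''\ge2$ along $c$; the resulting lower bound stays positive up to the parameter $be^{-\alpha}$.
\end{proof}

\begin{lem}\label{grad}
Let $K$ be a slab. Let $G\ge0$ be defined on the regular part of a fixed neighbourhood of $K$, with $G''\le C_0|\sigma'|^2$ along geodesics. Then $|\d G|\le C(G+1)$ almost everywhere on $K$, and $\sup_KG\le C(\inf_KG+1)$. The constant $C$ does not depend on $G$.
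\end{lem}

\begin{proof}
The function $G$ is semiconcave in affine charts, hence locally Lipschitz. There is $\delta>0$ such that almost every vector $\xi$ over $K$ with $|\xi|=1$ generates a geodesic on $[-\delta,\delta]$ which stays in the neighbourhood, avoids the particles and has $|\sigma'|\le2$. Thus $0\le G\pm\delta\,\d G(\xi)+2C_0\delta^2$. The second bound follows by integration.
\end{proof}

Let $L=\tau(\Sigma_0,q)\ge1$, and let $K\supset\Sigma_0$ be a slab. Near $K$ we have $\tau(\cdot,q)\le L+C_1$. The function $G=(L+C_1)^2-\tau(\cdot,q)^2$ is $O(L)$ at some point of $\Sigma_0$. By Lemma \ref{grad},
\begin{equation}\label{lip}
|\tau(\cdot,q)^2-L^2|\le C_KL,\qquad|\d(\tau(\cdot,q)^2)|\le C_KL\qquad\text{on }K.
\end{equation}

\begin{theo}\label{complete}
In a spacetime which lives forever, every future causal geodesic of $\reg(M)$ is complete unless it hits a particle, and the particles are future complete. Moreover $\tau(\Sigma_0,\cdot)$ is proper on $J^+(\Sigma_0)$.
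\end{theo}

\begin{proof}
Let $\sigma$ be a future causal geodesic of $\reg(M)$. By Lemma \ref{comp}(a) and \eqref{lip},
\[\tau(\sigma(a),q)^2\ge L^2-CL(1+a),\]
where $C$ is uniform for bounded initial data. By hypothesis we may take $L>C(1+a)$. Then $\sigma([0,a])$ lies in the compact set $J^+(\sigma(0))\cap J^-(q)$. So $\sigma$ cannot leave all compact sets at a finite parameter. The inequality passes to the particles, which are limits of vertical geodesics.

Apply this to the normal geodesics of $\Sigma_0$. It shows that $\{\tau(\Sigma_0,\cdot)\le a\}\cap J^+(\Sigma_0)$ lies in the past of a single point $q$, and is therefore compact.
\end{proof}

\subsection{The Busemann function}\label{busemann}

For a regular point $p$, put $T=\tau(p,\cdot)$. For each $x\in I^+(p)$ choose a unit speed maximiser $c_x$ from $p$ to $x$. Let $v(x)\in\HH^2\subset T_pM$ be its initial velocity and $V(x)$ its final velocity.

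\textbf{In the rest of this section, $M$ lives forever and $p\in\Sigma_0$.} By \eqref{lip} and Theorem \ref{complete}, $T$ is proper on $J^+(\Sigma_0)$, and $v(x)$ stays in a compact set for $T(x)\ge1$. Let $P\subset\HH^2$ be the set of directions $v$ whose geodesic $c_v$ is a \emph{ray}, that is, maximises on $[0,\infty)$. Limits of longer and longer maximisers are rays. So $P$ is compact and non-empty, and
\[\alpha(x):=\operatorname{dist}(v(x),P)\longrightarrow0\quad\text{as }T(x)\to\infty.\]
Define
\[\beta(x)=\inf_{v\in P}\ \lim_{b\to\infty}\big(b-\tau(x,c_v(b))\big)=\inf_{v\in P}\ \lim_{b\to\infty}\frac{b^2-\tau(x,c_v(b))^2}{2b}.\]
The first limit is eventually monotone, and \eqref{lip} bounds it locally uniformly. By Lemma \ref{comp}(a), $\beta$ is concave along every geodesic of $\reg(M)$. By Lemma \ref{grad}, it is locally Lipschitz up to the particles. The reverse triangle inequality and Lemma \ref{comp}(b) give
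\begin{equation}\label{beta}
\beta(p)=0,\qquad\beta(y)\ge\beta(x)+\tau(x,y)\ \text{ for }x\le y,\qquad T\le\beta\le T\cosh\alpha\ \text{ on }I^+(p).
\end{equation}

Call $W$ a \emph{normal} of $\beta$ at a regular point $x$ if $-\langle W,\cdot\rangle$ is a supergradient of $\beta$ there. By \eqref{beta}, $W$ is future timelike with Lorentzian norm at least $1$. Concavity along $c_x$ gives $-\langle W,V\rangle\le\beta/T\le\cosh\alpha$. Hence, for every future timelike $\xi$,
\begin{equation}\label{VW}
e^{-\alpha}\le\frac{\langle W,\xi\rangle}{\langle V,\xi\rangle}\le e^\alpha\cosh\alpha.
\end{equation}
This estimate holds arbitrarily close to the particles. It forces them to come to rest with respect to $\beta$.

\begin{lem}\label{rest}
Let $\eta>0$. Every point $z$ of a particle with $T(z)$ large enough has a neighbourhood in which all normals of $\beta$ make an angle less than $\eta$ with the vertical.
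\end{lem}

\begin{proof}
Otherwise there are points $z_n$ on one particle with $T(z_n)\to\infty$, and regular points $x_n$, as close to $z_n$ as we wish, with normals $W_n$ at an angle at least $\eta$ from the vertical. Let $r_n=r(x_n)$. Dilate the chart by $1/r_n$ and move $x_n$ to a fixed point of $\E^{1,2}_\theta$. We may assume that the charts exhaust $\E^{1,2}_\theta$, and that $T/T(z_n)\to1$ on compact sets.

Along a future timelike geodesic $\sigma$, the quantity $-\langle W,\sigma'\rangle$ is non-increasing. The quantity $-T\langle V,\sigma'\rangle$ is non-decreasing, by Lemma \ref{comp}(a). By \eqref{VW}, $\langle W,\sigma'\rangle$ is therefore constant up to a factor $1+o(1)$.

Since $W$ is causal, $-\langle W,\sigma'\rangle$ is comparable to $|W|$. Any two regular points are joined by a zigzag of timelike segments. So $|W|/|W_n|$ is locally bounded above and below on $\reg(\E^{1,2}_\theta)$. The functions $(\beta-\beta(x_n))/(r_n|W_n|)$ thus subconverge to a non-constant concave function which is affine along all timelike lines. Such a function is locally affine. Its gradient is invariant under the rotation of angle $\theta$, so it is vertical. Supergradients of concave functions converge to the gradient of a smooth limit. Hence $W_n/|W_n|$ tends to the vertical, a contradiction.
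\end{proof}

\subsection{Total curvature of the levels}

\begin{prop}\label{total}
Let $\eta>0$ be small, let $L$ be large depending on $\eta$, and let $K\subset\reg(M)$ be compact. Near $K$, the level $\{\beta=L\}$ is a uniform limit of smooth spacelike surfaces $\Gamma_k$, whose normal directions accumulate only on those of $\beta$, and
\[\limsup_{k\to\infty}\int_{\Gamma_k}|\det A|\le\mu+C\eta.\]
The constant $C$ depends only on the cone angles.
\end{prop}

\begin{proof}
The level is a compact Cauchy-surface. Choose $r_0$ so small that its parts $\{r\le4r_0\}$ miss $K$ and lie in the neighbourhoods of Lemma \ref{rest}. Near the part outside $\{r<r_0/4\}$, approximate $\beta$ uniformly by smooth functions $\beta_k$ with Hessian at most $|\cdot|^2/k$. This is the usual construction \cite{GW}: mollify in affine charts, subtract small bump functions, and take a regularised minimum. The differentials of $\beta_k$ accumulate only on supergradients of $\beta$.

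The surfaces $\{\beta_k=L\}$ are uniformly spacelike and satisfy $A\ge-o(1)$. They are locally graphs of almost convex functions with bounded gradient, so $\int|A|$ is locally bounded. Hence the integral of the negative part of $\det A$ tends to $0$. On the annuli $\{r_0/2\le r\le3r_0\}$ the gradient is at most $2\eta$, and the same argument gives
\[\int_{\{r_0\le r\le2r_0\}}|A|\le Cr_0.\]

Close up each surface inside $\{r<r_0\}$ by spacelike discs which are horizontal near the particles. The intrinsic curvature is $-\det A$ and the cone angles are the $\theta_i$. So $\int\det A=\mu$ by Gauss--Bonnet.

In polar coordinates $(\psi,\phi)$ about the vertical, the form $\zeta=(\cosh\psi-1)\d\phi$ is a rotation invariant primitive of the area form of $\HH^2$, and $|\zeta|\le\psi$. Near a particle, $\nu^*\zeta$ is well defined, and $\d(\nu^*\zeta)$ is $\det A$ times the area form. Let $f$ be a cut-off equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$, with $|\d f|\le C/r_0$. Then
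\[\Big|\int f\det A\Big|=\Big|\int\d f\wedge\nu^*\zeta\Big|\le C\eta.\]
It follows that $\int(1-f)|\det A|\le\mu+C\eta+o(1)$. Take for $\Gamma_k$ the part outside the tubes $\{r\le2r_0\}$.
\end{proof}

\begin{theo}
Every spacetime with $\mu<0$ has finite lifetime.
\end{theo}

\begin{proof}
If $M$ or its time reversal lives forever, then $\mu+C\eta\ge0$ for every small $\eta>0$.
\end{proof}

\section{Cauchy-surfaces of bounded mean curvature}

\subsection{Smoothing the particles}

On a slab, replace the cone metric in each \emph{tube} $\{r<\eps\}$ by $w(r/\eps)^2\d r^2+\bar\theta^2r^2\d\phi^2$. Here $w$ is smooth and non-decreasing, equal to $\bar\theta$ near $0$ and to $1$ near $1$. This is a smooth disc of curvature $\kappa\ge0$ and total curvature $m_i$.

We get a smooth Lorentzian metric $g_\eps$ with non-negative Ricci curvature on timelike vectors. Its light cones contain those of $M$. For small $\eps$, the function $\mathfrak t$ is still a time function, so the open slab is globally hyperbolic. Distances in the disc change by $O(\eps)$. By the limit curve argument, the time separation $\tau_\eps\ge\tau$ converges uniformly to $\tau$ on the slab as $\eps\to0$.

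\begin{defi}
A slice is a smooth spacelike Cauchy-surface of an open slab with a metric $g_\eps$. Its metric and curvatures are those induced by $g_\eps$.
\end{defi}

A slice is also a Cauchy-surface of $M$. It meets each tube in a graph of diameter at most $2\eps$. Let $\psi$ be the angle between $\nu$ and the vertical. The ambient sectional curvature of the tangent plane is $\bar K=\kappa\cosh^2\psi$, and the vertical projection multiplies areas by $\cosh\psi$. With the Gauss equation, this gives
\begin{equation}\label{gauss}
K_\Sigma=\bar K-\det A\ge\bar K-\frac{H^2}4,\qquad\bar K\ge0,\qquad\int_{i\text{-th tube}}\bar K\ge m_i.
\end{equation}
By Gauss--Bonnet,
\begin{equation}\label{will}
\int_\Sigma H^2\ge4\mu.
\end{equation}
Equality requires $\Sigma$ to be umbilic, and horizontal where $\kappa>0$.

\subsection{Boxes}

\begin{lem}\label{box}
There is a universal $\delta\in(0,1/10)$ with the following property. Suppose that the ball $B(x,R)$ of a slice misses the tubes and that $|H|\le1/R$ on it. Develop it with $x$ at the origin and $\nu(x)$ vertical. Then the development contains the graph of a function $u$ on the disc of radius $\delta R$, with $|\nabla u|\le1/10$ and a scale invariant H\"older bound on $\nabla u$.
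\end{lem}

\begin{proof}
Take $R=1$ and pass to the universal cover of the ball. Let $\varrho(y)$ be the largest radius of a ball about $y$, within the domain, on which $\nu$ stays within distance $1/10$ of $\nu(y)$. Vertical projection does not decrease lengths, so this ball contains a graph over a disc of radius $\varrho(y)$. The mean curvature equation is uniformly elliptic there. The interior H\"older estimate for the gradient in two variables therefore applies \cite[Theorem 12.4]{GT}.

It remains to bound $\varrho(x)$ from below. If $\varrho(x_n)\to0$ in a sequence of examples, the usual point selection gives $y_n$ with $\varrho(y_n)\to0$ and $\varrho\ge\varrho(y_n)/2$ on $B(y_n,R_n\varrho(y_n))$, where $R_n\to\infty$. Dilate by $1/\varrho(y_n)$. A subsequence converges in $C^1$ to a complete spacelike surface of $\E^{1,2}$ with $H=0$. By Calabi's theorem \cite{Cal} it is a plane. This contradicts the definition of $\varrho(y_n)$.
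\end{proof}

The \emph{box} at $x$ is the domain of dependence of this graph in $\E^{1,2}$. It contains the Euclidean ball of radius $\delta R/2$. By Lemma \ref{local}, it maps to $\reg(M)$ by a local isometry for the original flat metric. If $z$ is in its image, then the points of the slice causally related to $z$ lie in $B(x,R)$, at time separation at most $R$ from $z$.

The next lemma will bound diameters. We use $T,v,V$ as in Section \ref{busemann}, for any regular point $p$ of any spacetime.

\begin{lem}\label{pack}
Let $\Sigma$ be a slice on which $|H|\le1/R$ and $T\le T_1$. Let $T_0>0$ and let $Q\subset\HH^2$ be compact. Consider the points $x\in\Sigma$ at distance at least $R$ from the tubes, with $T(x)\ge T_0$ and $v(x)\in Q$. At these points the angle between $V$ and $\nu$ is bounded, and they are covered by a bounded number of balls of radius $R$. The bounds depend only on $R,T_0,T_1,Q$.
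\end{lem}

\begin{proof}
On the box at $x$, the function $T^2$ is semiconvex and at most $(T_1+R)^2$. So its subgradient $-2T\langle V,\cdot\rangle$ at the centre is bounded. This bounds the angle. For a uniform $\eta>0$, the point $z=c_x(T(x)-\eta)$ therefore lies in the image of the box. If $x'\in\Sigma$ and $(T(x'),v(x'))$ is close enough to $(T(x),v(x))$, then $z\ll x'$ by Lemma \ref{comp}(b). Hence $x'\in B(x,R)$. We conclude by compactness of $[T_0,T_1]\times Q$.
\end{proof}

\subsection{Limits of slices}

We recall two facts about closed smooth surfaces whose curvature is bounded below, whose area is bounded away from $0$ and whose diameter is bounded. A sequence of them subconverges to a closed Alexandrov surface, and the convergence is realised by homeomorphisms whose distortion tends to $0$ \cite{Kap}. The curvature measures then converge weakly \cite{AZ}. At each point $y$ of the limit, the tangent cone is some $C_{\theta_y}$ with $\theta_y>0$, and the curvature measure has an atom $2\pi-\theta_y$.

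\begin{prop}\label{limit}
Let $\Sigma_n$ be slices in dilates of $M$, with $\eps_n\to0$, with bounded mean curvature and diameter, and with area bounded away from $0$. A subsequence converges to a closed surface $Y$, and the tubes converge to a finite set $Z$. Put $Y^*=Y\setminus Z$. For $y\in Z$, let $m_y$ be the total mass converging to $y$. Then:
\begin{enumerate}[(i)]
\item $0<\theta_y\le2\pi-m_y$.
\item Near each point of $Y^*$, boxes of a fixed size are embedded for large $n$, and the developing maps converge in $C^1$. Thus $Y^*$ carries a germ of flat spacetime.
\item A punctured neighbourhood of $y\in Z$, with this germ, is a graph in $\E^{1,2}_{\theta_y}$ over a punctured disc, and its gradient tends to $0$ at the apex.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{gauss} the facts above apply. Balls of radius $\varrho$ have area $O(\varrho^2)$, so \eqref{gauss} and the weak convergence give (i). Because of the homeomorphisms, small loops of $\Sigma_n$ contract in uniformly small balls. So the graphs of Lemma \ref{box} are embedded once they are small enough. With Lemma \ref{local} and the H\"older bound, this gives (ii).

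For (iii), apply Lemma \ref{box} at scale $\varrho$ to the points at distance about $\varrho$ from $y$. Dilate by $1/\varrho$ and let $\varrho\to0$. Up to isometries of $\E^{1,2}$, the developing maps subconverge in $C^1$ to an isometric immersion, with $H=0$, of the universal cover of the punctured tangent cone. By the Gauss equation it is totally geodesic.

So dilated conjugates of the holonomy about $y$ tend to a rotation of angle $\theta_y$ about a timelike line. By (i) this rotation is not trivial. Hence the linear holonomy has angle $\theta_y$, and the axes converge. The translation along the axis is $o(\varrho)$, so it vanishes. The punctured neighbourhood thus maps to $\E^{1,2}_{\theta_y}$. Its tangent planes tend to the horizontal, and $r$ is equivalent to the distance to $y$. Its projection to the cone is a local diffeomorphism, proper near the apex and of degree one. Hence it is a graph near the apex.
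\end{proof}

Fix $y\in Z$ and a small $r_0$. Let $\gamma\subset Y^*$ be the loop over the circle $\{r=r_0\}$. For large $n$, the corresponding loop $\gamma_n\subset\Sigma_n$ bounds a disc $D_n$ which meets exactly the particles converging to $y$.

\begin{lem}\label{static}
Suppose that for large $n$ the linear holonomy of $D_n\cap\reg(M)$ fixes a timelike vector. Then a neighbourhood of $D_n$ in $\Sigma_n$, with its germ of spacetime, is a graph in $\R\times\Pi_n$, where $\Pi_n$ is a cone plane of angle $\theta_y$. For each $r_1>0$ and large $n$, the core of $\Pi_n$ replaces only $\{r<r_1\}$, and over $\{r_1\le r\le r_0\}$ the graphs converge in $C^1$ to that of $Y$.

If $D_n$ meets only one particle, the hypothesis holds and $\Pi_n=C_{\theta_y}$.
\end{lem}

\begin{proof}
The holonomy is generated by rotations about parallel lines. Projection along these lines gives $D_n$ a Euclidean cone structure and a single-valued height function. The holonomy of $\gamma_n$ has angle $-m_y$ modulo $2\pi$, and converges to that of $\gamma$. So $\theta_y=2\pi-m_y$ and the axes converge. The annuli are therefore graphs over annuli of $C_{\theta_y}$, and they converge in $C^1$. Adding the exterior of the cone gives $\Pi_n$.

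With one particle, the radial vector field about the centre of the rotation is defined on the whole disc, and points outwards along a round boundary circle. All its zeros, including the cone point, have index $1$. So the cone point is the only zero, and the flow identifies the disc with a round disc of the cone.
\end{proof}

\section{Spacetimes which live forever}

\textbf{In this section, $M$ lives forever and $\mu>0$.} We keep the notation of Section \ref{busemann}.

\subsection{The surface at infinity}

We use Gerhardt's theorem \cite{Ger}. In a smooth globally hyperbolic spacetime, let $f$ be a smooth function on the region between two disjoint compact spacelike Cauchy-surfaces. If $H>f$ on the past one and $H<f$ on the future one, then some smooth spacelike Cauchy-surface between them has $H=f$.

\begin{lem}\label{late}
For large $L$ there is a slice $\Sigma_L$ with $|H|\le3/L$, such that $T/L\to1$ uniformly on $\Sigma_L$ as $L\to\infty$. Its parameter $\eps$ can be taken as small as we wish.
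\end{lem}

\begin{proof}
Fix $\eta\in(0,1/20)$. Take a level of $\mathfrak t$ on which $T>2L$, and an open slab containing it and $\Sigma_0$. Take $\eps$ such that $\tau_\eps\le\tau+1$. Choose $f$ so that these two surfaces satisfy Gerhardt's conditions, and
\[f\le-\tfrac3L\ \text{ if }T\le(1-\eta)L,\qquad f\ge\tfrac3L\ \text{ if }T\ge(1+\eta)L,\qquad|f|\le\tfrac3L\ \text{ if }|T-L|\le2\eta L.\]
Let $\Sigma$ be a slice with $H=f$.

At a maximum $x$ of $\tau_\eps(p,\cdot)$ on $\Sigma$, the Ricci condition gives $H(x)\le2/\tau_\eps(p,x)$. So $T(x)<(1+\eta)L$, and $T\le(1+\eta)L+1$ on $\Sigma$.

Next let $(x,q)$ maximise $\tau_\eps$ on $\Sigma\times\{T=2L\}$. The maximum is at least $2L-\max_\Sigma T>2L/3$. The Ricci condition gives $H(x)\ge-2/\tau_\eps(x,q)>-3/L$. So $T(x)>(1-\eta)L$, and the maximum is at most $(1+\eta)L+1$.

On the other hand, for each $x'\in\Sigma$ there is $v\in P$ with
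\[\tau(x',c_v(2L))\ge2L-T(x')-o(L).\]
This follows from Lemma \ref{comp}(b) when $T(x')$ is large, and from \eqref{lip} when it is bounded. Hence $|T-L|\le2\eta L$ on $\Sigma$ for large $L$, and then $|H|\le3/L$. Finally let $\eta$ tend slowly to $0$.
\end{proof}

We take $\eps\le1$ so small that, on the slab, $\tau$ changes by at most $1$ when one argument moves horizontally from a tube to its axis.

By \eqref{will}, the dilated slices $L^{-1}\Sigma_L$ have area at least $4\mu/9$. By Lemma \ref{pack}, they have bounded diameter. So Proposition \ref{limit} applies to every sequence $L_n\to\infty$. We call the resulting surfaces $Y$ \emph{blow-downs}. To avoid repeated extractions, further limits in $n$ are taken along a fixed non-principal ultrafilter.

\begin{lem}\label{mono}
For $v,w\in P$ and $\lambda\ge1$, we have $\tau(c_v(\lambda a),c_w(\lambda b))\ge\lambda\,\tau(c_v(a),c_w(b))$.
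\end{lem}

\begin{proof}
Let $x=c_v(a)$ and $y=c_w(b)$, and assume $l=\tau(x,y)>0$. Draw a triangle $0,\bar x,\bar y$ in $\E^{1,2}$ with the same side lengths as $p,x,y$. Let $\psi$ be the angle at $y$ between $c_w$ and a maximiser from $x$. It is at least the angle at $\bar y$. Otherwise the time reversal of Lemma \ref{comp}(b) would give $a^2\ge b^2+l^2-2bl\cosh\psi>a^2$.

Lemma \ref{comp}(a), applied along $c_w$, now gives $\tau(x,c_w(\lambda b))\ge\tau(\bar x,\lambda\bar y)$. The function
\[u\longmapsto\tau(c_v(ua),c_w(\lambda b))^2-\tau(u\bar x,\lambda\bar y)^2\]
is convex on $[0,\lambda]$ as long as its first term is positive. It vanishes at $0$ and is non-negative at $1$. It is therefore non-negative on $[1,\lambda]$.
\end{proof}

\begin{prop}\label{hyp}
Every blow-down $Y$ is a hyperbolic surface whose cone points are the points of $Z$. Near the centre of each box, $T/L_n$ converges to the time separation $T_\infty$ from a point $o\in\E^{1,2}$, and $Y^*=\{T_\infty=1\}$. Near $y\in Z$, the surface is the graph of $\sqrt{1+r^2}$.
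\end{prop}

\begin{proof}
As in Lemma \ref{pack}, near the centre of a box the vectors $V$ are bounded, and $T/L_n$ converges to some $T_\infty$. It equals $1$ on $Y^*$.

Let $x_n\to x$ in this region, and let $v=\lim v(x_n)\in P$. For $\eta>0$ and large $n$, Lemma \ref{comp}(b) gives
\[c_{x_n}\big((1-2\eta)T(x_n)\big)\ll c_v\big((1-\eta)T(x_n)\big)\ll x_n.\]
The box is causally convex, so the middle point lies in it, at dilated distance $O(\eta)$ from $x_n$. The velocity of $c_v$ is bounded there, like that of any maximiser from $p$. So $c_v$ converges to a line $a\mapsto o_v+ae_v$ through $x$, parametrised by $T_\infty$, with $e_v$ a unit timelike vector.

Take two such lines. The time separation from $o_v+ae_v$ to $o_w+be_w$ is $\lim\tau(c_v(aL_n),c_w(bL_n))/L_n$. By Lemma \ref{mono} this limit is homogeneous of degree one in $(a,b)$. If the lines pass through nearby points, it is positive on an open set. So the Lorentzian square of $o_w-o_v+be_w-ae_v$ is a homogeneous polynomial. Thus $o_w-o_v$ has square zero and is orthogonal to $e_v$, and it vanishes.

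All the lines therefore issue from one point $o$. Near $y\in Z$, the holonomy fixes $o$, so $o$ lies on the axis.
\end{proof}

\begin{prop}\label{noenergy}
In every blow-down, $\theta_y=2\pi-m_y$ for all $y\in Z$.
\end{prop}

\begin{proof}
By Gauss--Bonnet and Proposition \ref{limit}(i),
\[\operatorname{Area}(Y)=\sum_{y\in Z}(2\pi-\theta_y)-2\pi\chi(S)\ge\mu,\]
and it suffices to prove the opposite inequality.

Take finitely many disjoint small closed discs in $Y^*$, covering nearly all the area. In their boxes, the concave functions $\beta/L_n$ converge to the smooth function $T_\infty$, by \eqref{beta}. So their normals converge uniformly. For large $n$ and then large $k$, the surface $\Gamma_k$ of Proposition \ref{total} at level $L_n$ thus contains disjoint discs whose Gauss maps are uniformly close to those of the chosen discs. The latter are isometric embeddings in $\HH^2$. By a degree argument, $\int_{\Gamma_k}|\det A|$ is at least the total area of the chosen discs, up to an error tending to $0$. Hence $\operatorname{Area}(Y)\le\mu+C\eta$ for every small $\eta$.
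\end{proof}

\subsection{Uniqueness of the surface at infinity}

Proposition \ref{noenergy} is only an asymptotic statement. To make it exact, we show that the loops about the clusters eventually stop changing.

For $v,w\in P$, let $d(v,w)$ be the infimum of the $\eta>0$ such that $c_v(a)\ll c_w(e^\eta a)$ and $c_w(a)\ll c_v(e^\eta a)$ for all large $a$. This is a pseudo-distance. By Lemma \ref{comp}(b) it is at most the angle between $v$ and $w$. Let $X$ be the associated compact metric space. It involves no choice of sequence.

For a blow-down $Y$, let $\Phi(v)\in Y$ be the limit of $c_v\cap\Sigma_{L_n}$. The proof of Proposition \ref{hyp} shows that $\Phi(P)\supset Y^*$. Suppose $\Phi(v)\in Y^*$. If $d(v,w)$ is small, then $c_w(L_n)$ lies in a small diamond about $c_v(L_n)$, so $\Phi(w)$ is close to $\Phi(v)$. For two rays through the central part of a box, $o+e_v\ll o+e^\eta e_w$ holds exactly when $\eta>d_{\HH^2}(e_v,e_w)$. By Lemma \ref{mono}, a relation $c_v(a)\ll c_w(e^\eta a)$ persists for all larger $a$. So $d(v,w)=d_{\HH^2}(e_v,e_w)$.

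Consequently $\Phi^{-1}$ identifies $Y^*$, locally isometrically, with an open subset of $X$. This map is $1$-Lipschitz, so it extends to $Y$. The closure of $Y^*$ in $X$ thus adds only finitely many points.

\begin{lem}\label{same}
The subset $Y^*\subset X$ is the same for all blow-downs.
\end{lem}

\begin{proof}
Suppose that $Y_1^*$ and $Y_2^*$ meet. Their intersection is open and has finite frontier in each. A finite set does not disconnect a surface, so the intersection has finite complement in each. The completions $Y_1$ and $Y_2$ are then isometric. Their cone points correspond, so $Y_1^*=Y_2^*$.

Fix a blow-down and a ray $v$ over a point of $Y^*$. Let $\varrho(L)$ be the distance in $L^{-1}\Sigma_L$ from $c_v\cap\Sigma_L$ to the particles. (If there are no particles, then $Y=Y^*$ for every blow-down and we are done.) By the first paragraph, the only possible limit values of $\varrho$ are $0$ and one number $\varrho_0>0$, and $\varrho_0$ occurs. It suffices to exclude $0$.

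If both occur, then by connectedness of a half-line there are $L_n,L_n'\to\infty$ with
\[L_n'/L_n\to1,\qquad\varrho(L_n)\to\varrho_0,\qquad\varrho(L_n')\to0.\]
Consider the box of $\Sigma_{L_n}$ at $c_v$. It is causally convex and contains no particle. By our choice of $\eps$, the tubes for $L_n'$ miss its central part. There $\Sigma_{L_n'}$, dilated by $1/L_n$, is the graph of a function $u_n$ of bounded mean curvature. Since $T/L_n\to1$ on it, this graph converges uniformly to the hyperboloid.

The hyperboloid is strictly spacelike, so small Lorentzian balls of these graphs are uniformly relatively compact. In this situation the estimate of Bartnik and Simon \cite[Lemma 2.1]{BaS} bounds $\int|\nabla^2u_n|^2$, on a disc of fixed radius about $x$, by a constant times a positive power of $1-|\nabla u_n(x)|^2$. The limit is affine on no disc. Hence the graphs are uniformly spacelike near the centre. So $\varrho(L_n')$ is bounded away from $0$, a contradiction.
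\end{proof}

Fix a blow-down and $y\in Z$, with $\gamma$, $\gamma_n$ and $D_n$ as before.

\begin{cor}\label{stable}
For large $n$, the free homotopy class of $\gamma_n$ in $\reg(M)$ does not depend on $n$.
\end{cor}

\begin{proof}
Regard $\gamma$ as a loop in $X$. There is $\eta>0$ such that, for all large $L$ and all rays $v$ over $\gamma$, the diamond between $c_v(e^{-\eta}L)$ and $c_v(e^\eta L)$ is isometric to a Minkowski diamond. Indeed, a sequence of counterexamples would give a blow-down whose regular part misses a point of $\gamma$, against Lemma \ref{same}.

Choose rays $v_1,\dots,v_k$ closely spaced along $\gamma$. For large $L$, join $c_{v_i}(L)$ to $c_{v_{i+1}}(L)$ by the segment in the diamond of $v_i$. The resulting loop depends continuously on $L$. For $L=L_n$ it is homotopic to $\gamma_n$.
\end{proof}

\subsection{Construction of the convex Cauchy-surface}

Let $\widetilde G$ be the universal cover of $G=\SO_0(1,2)$. An \emph{$m$-rotation} is the element of $\widetilde G$ obtained by turning continuously through the angle $m$ about a point of $\HH^2$. Its translation number on the universal cover of $\partial\HH^2$ is $m$.

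\begin{lem}\label{energy}
Suppose that a product of $m_i$-rotations, with $m_i\in(0,2\pi)$, has translation number $m<2\pi$. Then it is an $m$-rotation and $m\ge\sum m_i$. Equality holds only if all the centres coincide.
\end{lem}

\begin{proof}
Each factor moves every point of the line forward. So partial products also have translation number less than $2\pi$, and by induction we need only treat two factors. If their centres are at distance $l$, the half-trace of the product in $\mathrm{SL}_2(\R)$ is
\[\cos\frac{m_1}2\cos\frac{m_2}2-\sin\frac{m_1}2\sin\frac{m_2}2\cosh l.\]
This decreases strictly with $l$. So, as $l$ grows, the angle moves strictly from $m_1+m_2$ towards $2\pi$. Once it gets there, the translation number stays equal to $2\pi$. The claim follows.
\end{proof}

\begin{prop}\label{atrest}
For large $n$, the linear holonomy of $D_n\cap\reg(M)$ fixes a timelike vector.
\end{prop}

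\begin{proof}
Choose a nowhere vanishing vector field on the smooth disc $D_n$. With the unit normal, it defines an orthonormal frame along $D_n\cap\reg(M)$. Developing this frame lifts the linear holonomy to $\widetilde G$. The meridian of the $i$-th particle is sent to a $(\theta_i-2\pi)$-rotation, that is, a $(-m_i)$-rotation. The product of suitably based meridians is $\gamma_n$.

Along the boundary, the homotopy class of the field is the same for any disc. So the lifted holonomy of $\gamma_n$ converges to that of $\gamma$, computed from the disc about $y$. This is a $(\theta_y-2\pi)$-rotation, hence a $(-m_y)$-rotation by Proposition \ref{noenergy}. By Corollary \ref{stable}, the conjugacy class in $G$ of the holonomy of $\gamma_n$ is eventually constant. For large $n$ its lift is therefore exactly a $(-m_y)$-rotation. Now take inverses and apply the equality case of Lemma \ref{energy}.
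\end{proof}

\begin{theo}\label{main}
A spacetime with $\mu>0$ lives forever if and only if it is a static splitting of a uniformly convex spacetime $N$. The spacetime $N$ and the splitting are unique. Moreover $N$ has a uniformly convex Cauchy-surface which, near each particle, is a hyperboloid centred on the axis.
\end{theo}

\begin{proof}
By Proposition \ref{unique}, only the existence of $N$ remains. We work in $L_n^{-1}M$ with $n$ large, and write $\Sigma=\Sigma_{L_n}$. Put $r_1=r_0/4$. By Proposition \ref{atrest} and Lemma \ref{static}, near each $y\in Z$ the slice $\Sigma$ is a graph over the disc $\{r\le4r_1\}$ of a cone plane, whose core replaces only $\{r<r_1/2\}$. Over $\{r_1\le r\le4r_1\}$, this graph is $C^1$-close to that of $\sqrt{1+r^2}$.

Cover the part of $Y$ outside the discs $\{r<2r_1\}$ by the central parts of finitely many boxes. The transition maps between the boxes of $\Sigma$ are isometries, and they converge to those of $Y$. Transport $T_\infty$ to each box of $\Sigma$. On overlaps, these functions differ from one another, and from $\sqrt{t^2-r^2}$ near the annuli, by terms tending to $0$ in $C^\infty$. Glue them by a partition of unity, using only $\sqrt{t^2-r^2}$ where $r\le3r_1$. The level $1$ of the result is a smooth surface in $M$ with $A$ close to the identity. It is $C^1$-close to $\Sigma$, and equals the hyperboloid over $\{2r_1\le r\le3r_1\}$.

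Close it up over each disc by the graph of a smooth convex non-decreasing function of $r$, constant on the core and for $r\le r_1$, and equal to $\sqrt{1+r^2}$ for $r\ge2r_1$. This cap is spacelike separated from the circle of $\Sigma$ over $\{r=4r_1\}$. So it lies in the domain of dependence of the graph of $\Sigma$, which embeds in $M$ by Lemma \ref{local}. We obtain a closed convex spacelike surface $\Sigma'$, horizontal over the cores. It is isotopic to $\Sigma$ through compact spacelike surfaces, so it is a Cauchy-surface.

In $\Sigma'$, replace each core by the corresponding disc of $C_{\theta_y}$, and let $N$ be the maximal development. In $N$, Lemma \ref{local} lets us replace each cap by the full hyperboloid. So $N$ has a uniformly convex Cauchy-surface of the required form, and $M$ is a static splitting of $N$.
\end{proof}

\section{Collisions and the Moduli correspondence}\label{seccoll}

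\subsection{Spacetimes of finite lifetime}

\begin{defi}[Cluster, collision]
A cluster is a disc in a Cauchy-surface which meets at least two particles, of total mass less than $2\pi$. It is spinless if the holonomy of its boundary is a non-trivial rotation about a timelike line.

The spacetime $M$ has a collision if the following holds for some $\theta\in(0,2\pi)$. There is a $C^1$ spacelike graph in $\E^{1,2}_\theta$ over a punctured disc, with gradient tending to $0$ at the apex. A neighbourhood of this graph immerses isometrically in $\reg(M)$, and the circles about the apex become homotopic in $\reg(M)$ to the boundary of a cluster.
\end{defi}

Thus several particles are enclosed by loops of arbitrarily small size in their centre of mass frame. A colliding cluster is spinless.

Suppose that $\tau\le T_1$ on $M$. By compactness of $\Sigma_0$, there are finitely many regular points $p_j$ and $T_0>0$ such that every $x\in J^+(\Sigma_0)$ has $\tau(p_j,x)\ge T_0$ for some $j$. Lemma \ref{grad}, applied to $T_1^2-\tau(\cdot,x)^2$, shows that the corresponding directions $v(x)$ stay in a compact set. The same holds in the past of $\Sigma_0$, with time reversed.

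\begin{lem}\label{mid}
If $M$ has finite lifetime and $b>0$, the midpoints of the timelike curves of length $2b$ form a relatively compact set.
\end{lem}

\begin{proof}
By symmetry and density, it suffices to consider regular points $x_n\in J^+(\Sigma_0)$ from which start future maximisers $\sigma_n$ of length $b$, after decreasing $b$ slightly. We may assume that they use the same point $p=p_j$. Put $y_n=\sigma_n(b/2)$.

The function $T^2\circ\sigma_n$ is convex and bounded, so its derivatives at $b/2$ are bounded. By Lemma \ref{comp}(a), the angle between $\sigma_n$ and $c_{y_n}$ at $y_n$ is bounded. The time reversal of Lemma \ref{comp}(b) gives a fixed $\eta>0$ with $x_n\ll z_n:=c_{y_n}(T(y_n)-\eta)$.

Pass to a subsequence along which $(T(y_n),v(y_n))$ converges. By Lemma \ref{comp}(b), $z_n\ll y_k$ for all large $n$ and $k$. So the $x_n$ lie in a compact set $J^+(p)\cap J^-(y_k)$.
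\end{proof}

We use the following result of Ecker and Huisken \cite[Section 4]{EH}. In a smooth globally hyperbolic spacetime with non-negative timelike Ricci curvature, the flow with velocity $H\nu$ of a compact spacelike Cauchy-surface exists as long as it stays in a compact set. If it stays there forever, it subconverges to a surface with $H=0$. Along the flow, $\sup|H|$ does not increase and the area does not decrease.

\begin{theo}\label{coll}
Every spacetime with $\mu\ge0$ and finite lifetime has a collision.
\end{theo}

\begin{proof}
Exhaust $M$ by slabs $K_n\supset\Sigma_0$. Smooth the particles on a neighbourhood of $K_n$, with $\eps_n\to0$, and run the flow from $\Sigma_0$.

If the flow stays in $K_n$, there is a slice with $H=0$. By \eqref{will}, it is totally geodesic and horizontal in the tubes. Then $M$ is the product of $\R$ with a Euclidean cone surface, and its lifetime is infinite.

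So we get slices $\Sigma_n\not\subset K_n$, with bounded mean curvature and with area bounded away from $0$. Lemma \ref{pack} and its time reversal, applied to the points $p_j$, bound their diameters. Let $Y$ be a limit as in Proposition \ref{limit}.

Suppose that only one particle converges to each $y\in Z$. By Lemma \ref{static}, $\Sigma_n$ contains a graph over the disc $\{r\le r_0\}$ of $C_{\theta_y}$. For small $r_0$ and large $n$, its height lies in $[-r_0/10,r_0/10]$ over $\{r\ge r_0/2\}$. The height is $1$-Lipschitz. So each point over $\{r\le r_0/2\}$ is the midpoint of a vertical segment of length $r_0/2$ in the domain of dependence, hence in $M$. The remaining points of $\Sigma_n$ have boxes of a uniform size. By Lemma \ref{mid}, all the $\Sigma_n$ lie in one compact set, a contradiction.

Thus at least two particles converge to some $y\in Z$, and $D_n$ is a cluster by Proposition \ref{limit}(i). It remains to map $Y^*$ to $M$. Let $x_n\in\Sigma_n$ converge to a point of $Y^*$. By Lemma \ref{mid}, the $x_n$ stay in a compact subset of $M$. There $V(x_n)$ is bounded by Lemma \ref{grad}, so $\nu(x_n)$ is bounded by Lemma \ref{pack}. The boxes contain no particle, so the $x_n$ stay away from the particles. The maps from the boxes to $M$ therefore subconverge near the centres. Their limits define an isometric immersion of a neighbourhood of $Y^*$ in $\reg(M)$. The image of $\gamma$ is the limit of the loops $\gamma_n$, so it is homotopic to them. By Proposition \ref{limit}(iii), this is a collision.
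\end{proof}

\begin{cor}\label{nospin}
A spacetime with $\mu>0$ and no spinless cluster is uniformly convex, up to time reversal.
\end{cor}

\begin{proof}
By Theorems \ref{coll} and \ref{main} it is a static splitting, up to time reversal. A core with several cone points would be a spinless cluster. A cone plane with one cone point is a cone, as in Lemma \ref{static}.
\end{proof}

\subsection{The Moduli space}

Let $\mathcal R$ be the space of representations of $\pi_1(\reg(M))$ in $G\ltimes\R^3$ which send the $i$-th meridian to a rotation of angle $\theta_i$ about a timelike line. Let $\mathcal R_L\subset G^{2g}\times(\HH^2)^s$ be the space of their linear parts.

\begin{lem}\label{generic}
Let $\mu>0$. Near the holonomy of any spacetime, $\mathcal R$ is an analytic manifold. The nearby representations for which some cluster is spinless lie in a countable union of proper analytic subsets.
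\end{lem}

\begin{proof}
For $s=0$ there are no clusters, and smoothness is classical \cite{Mes,Gol}. Let $s\ge1$. We use the following fact \cite{Gol}: the map to $G$ given by a product of commutators and of elements of fixed conjugacy classes is a submersion wherever the group generated has no non-zero invariant vector.

The linear holonomy of $M$ has no such vector. Indeed, it would be timelike, and projection along it would give $S$ a Euclidean structure with angles $\theta_i$, so that $\mu=0$. Hence $\mathcal R_L$ is smooth nearby. Under the identification $G\ltimes\R^3=TG$, the space $\mathcal R$ is its tangent bundle.

Let $\gamma$ bound a cluster of $k$ particles. There are countably many such classes. The differential of the trace of $\gamma$ is an analytic function on $\mathcal R=T\mathcal R_L$. It vanishes whenever the image of $\gamma$ has a fixed point. So it suffices to show that the trace is not locally constant near a point of $\mathcal R_L$, in our neighbourhood, at which $\gamma$ is a non-trivial rotation.

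The space $\mathcal R_L$ is the fibre product over $G$ of the representation spaces $(\HH^2)^k$ and $G^{2g}\times(\HH^2)^{s-k}$ of the two sides of $\gamma$. If both sides had invariant vectors, these would lie on the axis of $\gamma$, and the whole group would have one. So one of the two maps to $G$ is a submersion, and the projection of $\mathcal R_L$ to the other factor is open.

Both factors are connected, and the trace of $\gamma$ is a non-constant analytic function on each. Indeed, the inside has at least two particles. The outside has a handle or at least two particles, because $\mu>0$ and the inside has mass less than $2\pi$.
\end{proof}

\begin{theo}
Let $\mu>0$. The uniformly convex spacetimes form an open and dense subset of $\M_{g,\theta}$, parametrised by $T\teich_{g,s}$. The space $\M_{g,\theta}$ is connected. It equals this subset if and only if $\theta_i+\theta_j\le2\pi$ for all $i\ne j$.
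\end{theo}

\begin{proof}
The parametrisation is Theorem \ref{BS}. By Lemma \ref{normal}, time reversal identifies no two uniformly convex spacetimes.

By Theorem \ref{main} and its uniqueness part, a uniformly convex spacetime has a uniformly convex Cauchy-surface which is a hyperboloid near the particles. Such a surface stays uniformly convex under small deformations. So the subset is open.

Let $M$ be any spacetime. By the Ehresmann--Thurston principle \cite{CEG}, every representation in $\mathcal R$ close to its holonomy is the holonomy of a small deformation of a slab. Near the particles one only moves the charts by isometries. The maximal developments are points of $\M_{g,\theta}$ close to $M$. By Lemma \ref{generic} and Corollary \ref{nospin}, they are uniformly convex up to time reversal, outside a meagre null set of representations. So the subset is dense.

For a surface which is a hyperboloid near the particles, the Codazzi tensor $A^{-1}$ is scalar near the cone points. Its convex combinations with the identity give a path to the suspension of $h$. The hyperbolic cone metrics with given angles are parametrised by $\teich_{g,s}$ \cite{Tro}. So the subset is connected, and so is its closure $\M_{g,\theta}$.

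If $\theta_i+\theta_j\le2\pi$ for all $i\ne j$, any two particles have total mass at least $2\pi$. There is then no cluster, and Corollary \ref{nospin} applies to every spacetime.

Finally, suppose that $\theta'=\theta_i+\theta_j-2\pi>0$. Replacing these two angles by $\theta'$ does not change $\mu$, so there is a hyperbolic surface with the new list of angles \cite{Tro}. Cut the tip off a plane sector of angle $\theta'/2$ so as to create corners $\theta_i/2$ and $\theta_j/2$, and double the result. This is a cone plane of angle $\theta'$. The corresponding static splitting of the suspension lies in $\M_{g,\theta}$. It is not uniformly convex, by Proposition \ref{unique}. Nor is its time reversal, by Lemma \ref{normal}.
\end{proof}

\end{document}
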